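# Swap and cut: a short proof of the down-step recurrence for generalized Dyck paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asinowski, Hackl and Selkirk found a recurrence for the total number of down-steps between consecutive up-steps in $k_t$-Dyck paths, for $0\le t\le k$. We prove it by exchanging two steps of a path and making one cut. The proof is self-contained, and the only algebra it needs is Pascal's rule. The same argument handles the case $t>k$, which they left open, and gives the full distribution of the statistic.

## 1. The theorem and its known proofs

Fix $k\ge1$. A *$k_t$-Dyck path* consists of up-steps $U=(1,k)$ and down-steps $D=(1,-1)$, starts and ends at height $0$, and never goes below height $-t$. Its *$r$-th descent* is the possibly empty run of down-steps that have exactly $r$ up-steps before them. For $0\le r\le n$, let $s_{n,t,r}$ be the total length of the $r$-th descent over all $k_t$-Dyck paths with $n$ up-steps. Put

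$$
C_{m,a}=\frac{a+1}{(k+1)m+a+1}\binom{(k+1)m+a+1}{m},
$$

and let $[A]$ be $1$ if $A$ holds and $0$ otherwise.

**Theorem 1** (Asinowski, Hackl and Selkirk [1, Theorem 5]). *For $0\le t\le k$ and $1\le r\le n$,*

$$
s_{n,t,0}=\sum_{j=0}^{t-1}C_{n,j},\tag{1}
$$

$$
s_{n,0,1}=\sum_{j=0}^{k-1}C_{n-1,j}=\frac kn\binom{(k+1)(n-1)}{n-1},\tag{2}
$$

$$
s_{n,t,r}=s_{n,t,r-1}+C_{r,t}\bigl(s_{n-r+1,0,1}-t\,[r=n]\bigr).\tag{3}
$$

In [1] the case $(t,r)=(0,1)$ of (3) is omitted, since it is a tautology.

### Previous proofs

The bijective proof in [1] treats (1) and (2) by separate bijections. It uses the Cycle Lemma to count paths, and takes the closed form in (2) from Gu, Prodinger and Wagner [3]. For (3), it marks a down-step in the $r$-th descent and distinguishes high marks from low marks.

- High marks are handled by a "peak shift". This scans backwards for a segment of the path, removes it and reinserts it elsewhere. If the scan reaches the origin, an up-step must be borrowed, and the inverse map must recognize which case occurred.
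- Low marks are handled by extracting a "middle segment", which is an elevated path. There are separate rules for marks above the axis, for marks below it, and for $r=n$.

A second proof in [1, Section 5 and Appendix B] solves a system of functional equations for bivariate generating functions. For $t=0$, Prodinger used the kernel method to treat the first and last descents [5], and later all descents [6], using trivariate generating functions and Lagrange inversion. These are the only proofs I know of.

### What is new

I keep the marked paths of [1] and its division into high and low marks. The new observation is that the peak shift can be replaced by **exchanging the marked step with the $r$-th up-step**. In addition, the middle-segment decomposition is replaced by a single cut. Neither operation has subcases, and (2) becomes a special case of the resulting recurrence.

Section 2 is the complete proof of Theorem 1 and uses no outside result. Section 3 recovers the explicit formulas and the generating function of [1]. Section 4 treats two questions left open there: the case $t>k$, and the limit law of the $r$-th descent for fixed $r$.

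## 2. The proof

Raise all $k_t$-Dyck paths by $t$ units. From now on, a *path* has steps $U$ and $D$ and never goes below height $0$. The $k_t$-Dyck paths are then the paths from height $t$ to height $t$.

Let $P_m(a,b)$ be the number of paths from height $a$ to height $b$ with $m$ up-steps. It is $0$ if $a$ or $b$ is negative.

**Proposition 2.** *For every $t\ge0$ and $1\le r\le n$,*

$$
s_{n,t,0}=\sum_{j=0}^{t-1}P_n(j,t),\tag{4}
$$

$$
s_{n,t,r}=s_{n,t,r-1}+\sum_{j=0}^{k-1}P_r(t,j)\,P_{n-r}(j,t).\tag{5}
$$

*Proof.* The number $s_{n,t,r}$ counts *$r$-marked paths*: paths from $t$ to $t$ with $n$ up-steps and one marked step $D^*$ in the $r$-th descent. Let $j$ be the height at which $D^*$ ends.

In a $0$-marked path we have $0\le j<t$. Given $j$, the path is forced up to the end of $D^*$, and the rest is any path from $j$ to $t$ with $n$ up-steps. This proves (4). Now let $r\ge1$.

**If $j\ge k$, swap.** Exchange the marked step with the $r$-th up-step:

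$$
\cdots\ U\,D\cdots D\,D^*\ \cdots\qquad\longleftrightarrow\qquad\cdots\ D^*\,D\cdots D\,U\ \cdots
$$

Nothing outside the displayed block moves, and both blocks end at height $j$. The lowest point of the right-hand block is the start of $U$, at height $j-k$. So the right-hand side is a path exactly when $j\ge k$. Going from right to left only raises points, so it always gives a path. The swap is therefore a bijection between the $r$-marked paths with $j\ge k$ and all $(r-1)$-marked paths. This gives the term $s_{n,t,r-1}$.

**If $j<k$, cut.** Cutting just after $D^*$ gives a path from $t$ to $j$ with $r$ up-steps and a path from $j$ to $t$ with $n-r$ up-steps. Every such pair arises exactly once: no up-step ends below height $k$, so the last step of the first path is a down-step, and this is the step to mark. This gives the sum in (5). ∎

It remains to insert the values of $P$. These are the classical ballot numbers (see [4, Section 1.4]). I include a proof for completeness. The telescoping sum in (b) also appears in [1, Section 5.2].

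**Lemma 3.** *Let $a\ge0$.*

*(a) If $m\ge1$ and $0\le b\le k$, then $P_m(a,b)=C_{m,a}$.*

*(b) If $m\ge0$, then*

$$
\sum_{j=0}^{a-1}C_{m,j}=\frac{k}{m+1}\binom{(k+1)m}{m}-\frac{k-a}{m+1}\binom{(k+1)m+a}{m}.
$$

*Proof.* Write $M=(k+1)m+a$, so that $C_{m,a}=\binom Mm-k\binom M{m-1}$.

(a) The last up-step ends at height at least $k\ge b$. Hence a path to height $0$ finishes with $b$ down-steps, and deleting them shows that $P_m(a,0)=P_m(a,b)$. Considering the first step, we see that $p_{m,a}=P_m(a,0)$ satisfies

$$
p_{m,a}=p_{m,a-1}+p_{m-1,a+k},\qquad p_{0,a}=1,\qquad p_{m,-1}=0\qquad(m\ge1,\ a\ge0).\tag{6}
$$

These relations determine $p$. The numbers $C_{m,a}$ have the same boundary values, and they satisfy the recurrence by Pascal's rule.

(b) Put $F(a)=\binom M{m+1}-k\binom Mm=\frac{a-k}{m+1}\binom Mm$. Pascal's rule gives $F(a+1)-F(a)=C_{m,a}$, so the sum equals $F(a)-F(0)$. ∎

*Proof of Theorem 1.* Let $t\le k$. Formula (1) follows from (4) and Lemma 3(a). By Lemma 3(b),

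$$
E_m:=\sum_{j=0}^{k-1}C_{m,j}=\frac{k}{m+1}\binom{(k+1)m}{m}.
$$

In (5), each factor $P_r(t,j)$ equals $C_{r,t}$. If $r<n$, the factors $P_{n-r}(j,t)=C_{n-r,j}$ sum to $E_{n-r}$. If $r=n$, the factors $P_0(j,t)=[j\ge t]$ sum to $k-t=E_0-t$. Thus

$$
s_{n,t,r}=s_{n,t,r-1}+C_{r,t}\bigl(E_{n-r}-t\,[r=n]\bigr).\tag{7}
$$

Since $s_{n,0,0}=0$ and $C_{1,0}=1$, the case $(t,r)=(0,1)$ reads $s_{n,0,1}=E_{n-1}$, which is (2). Substituting $E_{n-r}=s_{n-r+1,0,1}$ in (7) gives (3). ∎

*Example.* For $k=3$, $t=1$, $n=2$, the three totals are $4$, then $4+2\cdot6=16$, then $16+9\cdot(3-1)=34$. These agree with the nine paths in [1, Figure 1].

## 3. The explicit formulas and the generating function

Let $0\le t\le k$ and $n\ge1$. Summing (7), and using (1) and Lemma 3(b), gives the explicit formula of [1]. For $0\le r<n$,

$$
s_{n,t,r}=\frac{k}{n+1}\binom{(k+1)n}{n}-\frac{k-t}{n+1}\binom{(k+1)n+t}{n}+\sum_{i=1}^{r}C_{i,t}E_{n-i}.
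$$

For the last descent we argue as in [1, Proposition 13]. Any path that starts at height $t$ and ends with an up-step can be completed to height $t$ by down-steps in exactly one way. If the $n$-th up-step ends at height $t+d$, then this completion has length $d$. There are also $t+d+1$ heights from which an $(n+1)$-th up-step could start instead. Summing over all such paths with $n$ up-steps gives

$$
C_{n+1,t}=s_{n,t,n}+(t+1)C_{n,t}.
$$

Running (7) backwards from this value gives the remaining formulas of [1, Table 1]. For $0\le r\le n$,

$$
s_{n,t,r}=C_{n+1,t}-C_{n,t}-\sum_{i=r+1}^{n}C_{i,t}E_{n-i}-t\,[r=n]\,C_{n,t}.\tag{8}
$$

For the generating function, let $z=x+\cdots$ be the power series defined by $x=z(1-z)^k$. The series $f_a=(1-z)^{-a-1}$ have constant term $1$ and satisfy $f_{-1}=1$ and $f_a=f_{a-1}+xf_{a+k}$. Their coefficients therefore satisfy (6). Hence

$$
f_a=\sum_{m\ge0}C_{m,a}x^m,\qquad\sum_{m\ge0}E_mx^m=f_0+\dots+f_{k-1}=\frac1x-\frac1z.
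$$

Fix $r\ge1$ and put $T=\sum_{i>r}C_{i,t}x^i$. Multiplying (8) by $x^n$ and summing gives

$$
\begin{aligned}
\sum_{n\ge r}s_{n,t,r}x^n
&=\frac Tx-T-T\Bigl(\frac1x-\frac1z\Bigr)-(t+1)C_{r,t}x^r\\
&=\frac{1-z}{z}\Bigl((1-z)^{-t-1}-\sum_{i=0}^{r}C_{i,t}x^i\Bigr)-(t+1)C_{r,t}x^r.
\end{aligned}
$$

When multiplied out, this is [1, Theorem 25], the result proved in Appendix B of that paper.

## 4. Two further consequences

### The case $t>k$

The authors of [1] note that their methods do not apply directly when $t>k$, and they list this case as open. Proposition 2 places no restriction on $t$, and Lemma 3(a) restricts only the final height of a path. So $P_i(t,j)=C_{i,t}$ still holds for $i\ge1$ and $0\le j<k$. Summing (5) gives the following.

**Corollary 4.** *For all $t\ge0$, $n\ge1$ and $0\le r\le n$,*

$$
s_{n,t,r}=\sum_{j=0}^{t-1}P_n(j,t)+\sum_{i=1}^{r}C_{i,t}\sum_{j=0}^{k-1}P_{n-i}(j,t).
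$$

This is explicit, because the unmarked path counts are known. After reversing the direction of the paths, Drube's formula [2, Theorem 2.3 of the arXiv version] states that for $m,a,b\ge0$,

$$
P_m(a,b)=\sum_{i=0}^{m}(-1)^i\binom{b-ki}{i}C_{m-i,a}-(-1)^m\binom{b-a-1-km}{m}.
$$

Here a binomial coefficient with negative upper entry is $0$.

### The distribution

For $\ell\ge1$, let $N_r(\ell)$ be the number of $k_t$-Dyck paths with $n$ up-steps whose $r$-th descent has length at least $\ell$.

**Proposition 5.** *For all $t\ge0$, $n\ge1$ and $0\le r\le n$,*

$$
N_r(\ell)=P_n(t-\ell,t)+\sum_{i=1}^{r}\sum_{j=0}^{k-1}P_{i-1}(t,\,j+\ell-k)\,P_{n-i}(j,t).
$$

*In particular, the length of the $r$-th descent of a uniformly random path is stochastically nondecreasing in $r$.*

*Proof.* For $r=0$, delete the first $\ell$ steps.

For $r\ge1$, a path counted by $N_r(\ell)$ has a block $UD^\ell$ beginning with its $r$-th up-step. Let $j$ be the height at which this block ends. As in Proposition 2, the swap $UD^\ell\leftrightarrow D^\ell U$ matches the paths having $j\ge k$ with the paths counted by $N_{r-1}(\ell)$.

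For $0\le j<k$, the block starts at height $j+\ell-k$, and the parts before and after it can be chosen independently. This gives $P_{r-1}(t,j+\ell-k)\,P_{n-r}(j,t)$ paths. The formula follows by induction on $r$. ∎

The last remark of [1] suggests that the statistic has a discrete limit law. For fixed $r$ and $t\le k$ we can now write this law down. Put

$$
\rho=\frac{k^k}{(k+1)^{k+1}},\qquad w_j=\frac{j+1}{t+1}\Bigl(\frac{k+1}{k}\Bigr)^{j-t}\quad(j\ge0),\qquad w_j=0\quad(j<0).
$$

Since

$$
C_{m,j}=\frac{(j+1)\,((k+1)m+j)!}{m!\,(km+j+1)!},
$$

we have $C_{n-i,j}/C_{n,t}\to\rho^iw_j$ as $n\to\infty$, for fixed $i,j\ge0$. Proposition 5 and Lemma 3(a) then give

$$
\lim_{n\to\infty}\frac{N_r(\ell)}{C_{n,t}}=w_{t-\ell}+\sum_{i=1}^{r}\rho^i\sum_{j=0}^{k-1}w_j\,P_{i-1}(t,\,j+\ell-k).
$$

The $r$-th descent has length at most $t+kr$ for every $n$. These limits are therefore the tail probabilities of a distribution on $\{0,1,\dots,t+kr\}$, and the length of the $r$-th descent converges to it in law.

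## References

1. A. Asinowski, B. Hackl and S. J. Selkirk, *Down-step statistics in generalized Dyck paths*, Discrete Math. Theor. Comput. Sci. **24**(1) (2022), #17; arXiv:2007.15562.
2. P. Drube, *Raised $k$-Dyck paths*, J. Integer Seq. **26** (2023), Article 23.6.7; arXiv:2206.01194.
3. N. S. S. Gu, H. Prodinger and S. Wagner, *Bijections for a class of labeled plane trees*, European J. Combin. **31** (2010), 720–732.
4. S. G. Mohanty, *Lattice Path Counting and Applications*, Academic Press, 1979.
5. H. Prodinger, *On the enumeration of Hoppy's walks*, arXiv:2009.13474.
6. H. Prodinger, *MIN-turns and MAX-turns in $k$-Dyck paths: A pure generating function approach*, Notes Number Theory Discrete Math. **30**(2) (2024), 213–222; arXiv:2112.06557.
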